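\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Baff}{\mathcal{B}_{\mathit{aff}}}
\newcommand{\Binf}{\mathcal{B}_\infty}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Collars and the global L\^e--Ramanujam theorem]{Collars and the global
L\^e--Ramanujam theorem for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bodin's global $\mu$-constant theorem. In a family
of polynomials with isolated singularities, suppose that the total Milnor
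number and the number of critical values are constant, and that the critical
values at infinity move continuously. Then the associated fibrations are
fiber homotopy equivalent, and are differentiably isomorphic if the number of
variables is not $3$. The proof examines the fibers one at a time and puts
them together by an elementary lemma on submersions, so that no uniform
control at infinity is needed. In two variables and constant degree, the same
lemma gives the topological equivalence of the polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f:\Cc^n\to\Cc$, $n\ge2$, is a locally trivial fibration above
all but finitely many values \cite{T}. For the polynomials considered here,
the exceptional values are detected by two kinds of Milnor numbers. We recall
them following \cite{Br} and \cite{Bo}.

\subsection{Affine singularities}
We always assume that $f$ has finitely many critical points. The sum of their
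Milnor numbers is denoted by $\mu$, and the set of their images by $\Baff$.

\subsection{Singularities at infinity}
Write $f=f^d+\cdots+f^0$ as a sum of homogeneous parts, with $d=\deg f$. Let
$\Sigma$ be the subset of the hyperplane at infinity where $f^{d-1}$ and all
the partial derivatives of $f^d$ vanish. We always assume that $\Sigma$ is
finite. For $P\in\Sigma$ let $\mu_P(c)$ be the Milnor number at $P$ of the
projective closure of $f^{-1}(c)$. It takes its least value for all but
finitely many $c$. Put
$$\lambda_c=\sum_{P\in\Sigma}\big(\mu_P(c)-\min_s\mu_P(s)\big),\qquad
\lambda=\sum_{c\in\Cc}\lambda_c,$$
$$\Binf=\{c\mid\lambda_c>0\},\qquad \B=\Baff\cup\Binf .$$
Then $f$ is a fibration above $\Cc\setminus\B$, and the following holds
(\cite{HL}, \cite{Pa}, \cite{ST}).
\begin{itemize}
\item[(W)] For $s\notin\B$, the fiber $f^{-1}(s)$ is homotopy equivalent to a
wedge of $\mu+\lambda$ spheres of dimension $n-1$.
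\end{itemize}

\subsection{Statement of the results}
A \emph{family} $(f_t)_{t\in[0,1]}$ consists of polynomials as above whose
coefficients are polynomials in $t$. The degree is allowed to vary. As in
\cite{Bo}, we call $\Binf(t)$ \emph{continuous} if, for every $t_0$, every
neighborhood of a point of $\Binf(t_0)$ meets $\Binf(t)$ for all $t$ close to
$t_0$.

\begin{theorem}\label{th:fib}
Let $(f_t)$ be a family in which $\mu(t)+\lambda(t)$ and $\#\B(t)$ are
constant and $\Binf(t)$ is continuous. There is a compactly supported
diffeomorphism $\Psi$ of $\Cc$, with $\Psi(\B(0))=\B(1)$, such that the
fibrations $\Psi\circ f_0$ and $f_1$ above $\Cc\setminus\B(1)$ are fiber
homotopy equivalent. If $n\ne3$ they are differentiably isomorphic. If $n=3$
they become so when their total spaces are multiplied by $\Cc$.
\end{theorem}

In particular, for $n\neq3$ the geometric monodromy representations of $f_0$
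and $f_1$ are equivalent.

\begin{theorem}\label{th:top}
Let $n=2$ and let $(f_t)$ be a family in which $\mu(t)$, $\lambda(t)$,
$\#\B(t)$ and $\deg f_t$ are constant. There are a homeomorphism $\Phi$ of
$\Cc^2$ and a diffeomorphism $\Psi$ of $\Cc$ such that
$f_1\circ\Phi=\Psi\circ f_0$. Moreover $\Phi$ is a diffeomorphism away from
the critical points.
\end{theorem}

\begin{remark}
These statements contain the two main results of A.~Bodin \cite{Bo}, where
the five numbers $\mu$, $\lambda$, $\#\B$, $\#\Baff$, $\#\Binf$ are supposed
constant. (His further theorem on families with $\Binf=\varnothing$ is not
discussed here.) The monodromy at infinity had been treated by H\`a and Pham
\cite{HP} and by Tib\u{a}r \cite{Ti}. Later Bodin and Tib\u{a}r \cite{BT}
proved topological equivalence for all $n\ne3$ when $\mu+\lambda$, $\#\B$ and
the degree are constant, under a stronger isolatedness condition at infinity.
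Their theorem contains the topological equivalence in Theorem~\ref{th:top}.
It does not contain Theorem~\ref{th:fib}, where the degree may jump.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{th:fib} in \cite{Bo} first makes all the fibers
above a compact set transversal to all large spheres, by means of the curve
selection lemma at infinity and Parusi\'nski's gradient estimate. It then
compares several truncated fibrations, using Dold's theorem and a family of
$h$-cobordisms. For topological equivalence, \cite{Bo} glues trivializations
given by the theorems of Timourian \cite{Tim} and Fourrier \cite{Fo}, while
\cite{BT} adapts Timourian's proof to a singular compactification.

Here these steps are replaced by Lemma~\ref{lem:collar}. We keep (W) and the
argument of L\^e and Ramanujam \cite{LR}, which we apply to a single fiber
(Lemma~\ref{lem:LR}). Sections~\ref{sec:fib} and~\ref{sec:fam} contain the
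whole proof of Theorem~\ref{th:fib}. The later sections are needed only for
Theorem~\ref{th:top}.
\end{remark}

\begin{remark}
Lemma~\ref{lem:collar} is an engulfing statement of a classical kind, and we
claim no novelty for the technique. Closely related bundle theorems are due
to Kirby and Siebenmann \cite[Essay~II]{KS} and to Meigniez \cite{Me}, and
the final passage to the limit goes back to Brown \cite{Bw} and Stallings
\cite{St}. For complex one-dimensional fibers, a numerical criterion of local
triviality is given by Joi\c{t}a and Tib\u{a}r \cite{JT}. Our treatment of a
critical point as an end is in the spirit of King's work on germs \cite{Ki}.
\end{remark}

We write $B_R$ and $S_R$ for the closed ball and the sphere of radius $R$
centered at the origin. Smooth means $C^\infty$, homology has integer
coefficients, and $J$ is a compact interval.

\section{Fibrations and collars}\label{sec:fib}

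A \emph{collar} in a manifold is a closed subset which is a submanifold of
codimension $0$ diffeomorphic to $N\times[0,\infty[$, where $N$ is a compact
manifold without boundary, possibly empty or disconnected. A collar enlarged
along its boundary by a product cobordism is again a collar.

The first lemma says that removing a collar from each fiber does not change a
submersion. The collars are not required to depend on the fiber in any
uniform way.

\begin{lemma}\label{lem:collar}
Let $T$ be open in $\Cc\times J$, let $p:M\to T$ be a submersion whose fibers
$M_z$ have no boundary, and let $U\subset M$ be open. Suppose that
$M_z\setminus U$ is a collar in $M_z$ for every $z\in T$. Then there is a
diffeomorphism $M\to U$ commuting with $p$.
\end{lemma}

\begin{proof}
An \emph{automorphism} is a diffeomorphism $h$ of $M$ with $p\circ h=p$. We
write $L_K=L\cap p^{-1}(K)$. We first prove:
\begin{itemize}
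\item[$(*)$] If $A\subset U$ and $L\subset M$ are compact and $K\subset T$ is
a compact polyhedron, some automorphism fixes $A$ pointwise and sends $L_K$
into $U$.
\end{itemize}
Such an automorphism sends $L_V$ into $U$ for some open set $V\supset K$,
because the points of $L$ that it does not send into $U$ form a compact set.

Suppose that $K$ is a point $z$. Extend the collar $M_z\setminus U$ to an
open subset $N\times{]-\delta,\infty[}$ of $M_z$ disjoint from $A$, with
second coordinate $r$. The set $L$ meets the collar inside some
$N\times[0,a]$. Take a smooth function $b\ge0$, compactly supported in
$]-\delta,\infty[$ and equal to $a+1$ on $[0,a]$. The time-one map of the
field $-b(r)\,\partial/\partial r$ sends $L\cap M_z$ into $U$. A partition of
unity extends this field to a field on $M$, tangent to the fibers and
compactly supported in $M\setminus A$. Its time-one map proves $(*)$.

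We continue by induction on $\dim K$, the case $K=\varnothing$ being trivial.
By the case of a point, we can triangulate $K$ so finely that each closed
simplex $\sigma_i$ of top dimension has a field $v_i$ as above whose time-one
map $\phi_i$ sends $L_{\sigma_i}$ into $U$. Let $K'$ be the union of the
simplices of lower dimension, and put
$$A'=A\cup\bigcup_i\phi_i(L_{\sigma_i})\subset U,\qquad
L'=L\cup\bigcup_i\supp v_i .$$
By induction an automorphism $h$ fixes $A'$ and sends $L'_V$ into $U$, for
some open set $V\supset K'$. The compact sets $\sigma_i\setminus V$ are
disjoint, so there are smooth functions $\beta_i$ on $T$ with disjoint
supports and with $\beta_i=1$ on $\sigma_i\setminus V$. Let $g$ be the
time-one map of $\sum(\beta_i\circ p)\,v_i$. It fixes $A$, and it preserves
$L'$ since it is the identity outside $L'$. Above $V$, $g$ sends $L$ into
$L'$, which $h$ sends into $U$. Above $\sigma_i\setminus V$, $g$ equals
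$\phi_i$ and so sends $L$ into $A'$, which $h$ fixes. Hence $h\circ g$
proves $(*)$.

Every compact subset of $T$ lies in a compact polyhedron, so in $(*)$ we may
replace $L_K$ by $L$. Take increasing sequences of compact sets $A_j$ and
$L_j$ whose interiors cover $U$ and $M$ respectively, with $L_0=\varnothing$.
We construct automorphisms $H_j$ with $H_j(L_j)\subset U$ by setting
$H_0=\id$ and $H_{j+1}=h_j\circ H_j$, where $h_j$ fixes $A_j\cup H_j(L_j)$
and sends $H_j(L_{j+1})$ into $U$. Then $H_{j+1}=H_j$ on $L_j$, and
$H_{j+1}^{-1}=H_j^{-1}$ on $A_j$. So the sequences $(H_j)$ on $M$ and
$(H_j^{-1})$ on $U$ are locally stationary. Their limits $M\to U$ and
$U\to M$ are smooth, inverse to each other, and commute with $p$.
\end{proof}

The collars will come from the next lemma, which is due to L\^e and Ramanujam
\cite{LR}. We include the proof, with the familiar device of adding a
variable when $n=3$.

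\begin{lemma}\label{lem:LR}
Let $Y\subset\Cc^n$ be a smooth hypersurface transversal to $S_R$ and
$S_{R'}$, where $R<R'$. Suppose that $Y\cap B_R$ and $Y\cap B_{R'}$ are
homotopy equivalent to wedges of the same number of $(n-1)$-spheres. If
$n\ne3$, then $W=Y\cap(B_{R'}\setminus\mathring B_R)$ is a product cobordism.
If $n=3$, this conclusion holds for the hypersurface $Y\times\Cc$ of $\Cc^4$.
\end{lemma}

\begin{proof}
Put $Y_1=Y\cap B_R$, $Y_2=Y\cap B_{R'}$ and $k=\dim_\Cc Y$. A small
perturbation of $\|x\|^2$, away from the two spheres, is a Morse function on
$Y_2$. It is still strictly plurisubharmonic, so its indices are at most $k$
(compare \cite[\S7]{M1}). Thus $H_j(Y_2,Y_1)$ is zero for $j>k$ and free for
$j=k$. By hypothesis it is zero for $j<k$, and in the exact sequence
$$0\to H_k(Y_1)\to H_k(Y_2)\to H_k(Y_2,Y_1)\to0$$
the first two groups have the same rank. Therefore
$H_*(W,\partial Y_1)=H_*(Y_2,Y_1)=0$.

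If $k=1$, each component of $W$ is then a compact orientable surface that
contains exactly one circle of $\partial Y_1$ and has the homology of that
circle. So it is an annulus, whose other boundary circle lies in
$\partial Y_2$.

If $k\ge3$, turn the Morse function upside down. Each of $Y_1$, $Y_2$, $W$ is
built on its outer boundary with handles of index at least $k\ge3$, which
change neither $\pi_0$ nor $\pi_1$. As $Y_1$ and $Y_2$ are simply connected,
so are $\partial Y_1$, $\partial Y_2$ and $W$. Together with
$H_*(W,\partial Y_1)=0$ and $\dim W\ge6$, these are the hypotheses of the
$h$-cobordism theorem \cite[Theorem~9.1]{M2}. Hence $W$ is a product.

If $k=2$, the intersections of $Y\times\Cc$ with the two balls of $\Cc^4$
retract by deformation onto $Y_1$ and $Y_2$. So they are simply connected and
their relative homology vanishes. The preceding paragraph used nothing else,
and it applies to $Y\times\Cc$.
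\end{proof}

\section{Families of polynomials}\label{sec:fam}

In this section $(f_t)$ satisfies the hypotheses of Theorem~\ref{th:fib}.
The conclusions of both theorems are equivalence relations and $[0,1]$ is
connected. So it is enough to fix $t_0$ and to compare $f_{t_0}$ with $f_t$
for $t$ in a neighborhood $J$ of $t_0$ in $[0,1]$. We shrink $J$ whenever
necessary.

\begin{lemma}\label{lem:braid}
For $t\in J$ we have $\B(t)=\{c_1(t),\dots,c_m(t)\}$, where the $c_i$ are
continuous functions with pairwise distinct values.
\end{lemma}

\begin{proof}
Take small disjoint disks around the $m$ points of $\B(t_0)$. For $t$ near
$t_0$ each disk meets $\B(t)$. For a point of $\Binf(t_0)$ this is the
hypothesis. For a point of $\Baff(t_0)$ it holds because an isolated zero of
$df_{t_0}$ has positive local degree, and so persists under perturbation. As
$\#\B(t)=m$, each disk contains exactly one point of $\B(t)$ and there are no
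others. The same argument at any $t\in J$, with arbitrarily small disks,
gives continuity.
\end{proof}

Take bump functions $\theta_i$ on $\Cc$ with disjoint compact supports and
$\theta_i(c_i(t_0))=1$. For $J$ small, the maps
\begin{equation}\label{eq:psi}
\psi_t(s)=s+\sum_i\theta_i(s)\big(c_i(t)-c_i(t_0)\big)
\end{equation}
are diffeomorphisms of $\Cc$, and $\psi_t(\B(t_0))=\B(t)$. The set
$$\Omega=\{(s,t)\in\Cc\times J\mid s\notin\B(t)\}$$
is open in $\Cc\times J$, and $F(x,t)=(f_t(x),t)$ is a submersion above it.

\begin{lemma}\label{lem:bundle}
If $n\ne3$, then $F$ is a smooth locally trivial fibration above $\Omega$. If
$n=3$, this holds once each $f_t$ is regarded as a function on $\Cc^4$ that
does not depend on the last variable.
\end{lemma}

\begin{proof}
For $z=(s,t)\in\Omega$ put $Y_z=f_t^{-1}(s)$. The function $\|x\|^2$ has
finitely many critical values on $Y_z$ \cite[Corollary~2.8]{M3}. Call a
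radius $R$ \emph{large for $z$} if $R^2$ exceeds them all. In that case
$Y_z\setminus\mathring B_R$ is a collar, and by (W) the manifold
$Y_z\cap B_R$ is homotopy equivalent to a wedge of $\mu+\lambda$ spheres.
This number does not depend on $z$.

Fix $z_0\in\Omega$ and a radius $R$ large for $z_0$. By compactness of $B_R$
and Ehresmann's theorem, $z_0$ has an open neighborhood $T$ above which the
$Y_z$ are transversal to $S_R$ and the $Y_z\cap B_R$ form a trivial
fibration. So $F$ is trivial on
$$U=F^{-1}(T)\cap(\mathring B_R\times J).$$
Given $z\in T$, choose $R'>R$ large for $z$. The manifolds $Y_z\cap B_R$ and
$Y_z\cap B_{R'}$ satisfy the hypothesis of Lemma~\ref{lem:LR}. Hence
$Y_z\setminus\mathring B_R$ is a collar enlarged by a product cobordism, and
so is a collar. By Lemma~\ref{lem:collar}, $F^{-1}(T)$ is diffeomorphic to
$U$ above $T$. Thus $F$ is trivial above $T$.

For $n=3$ the fibers are the $Y_z\times\Cc$, on which the squared norm has
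the same critical values as on $Y_z$. The proof is the same, with the last
assertion of Lemma~\ref{lem:LR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fib}]
For $t\in J$ let $j_t:\Cc\setminus\B(t_0)\to\Omega$ be the map
$s\mapsto(\psi_t(s),t)$. These maps are smooth and homotopic, hence smoothly
homotopic. The pull-backs of a smooth locally trivial fibration by smoothly
homotopic maps are differentiably isomorphic: one transports along the
homotopy by a complete connection, which every such fibration admits
\cite{dH}. The pull-back of $F$ by $j_t$ is $\psi_t^{-1}\circ f_t$, and
$\psi_{t_0}=\id$. So Lemma~\ref{lem:bundle} gives the theorem for $n\ne3$.

For $n=3$ it gives the isomorphism after multiplication of the total spaces
by $\Cc$. Since $\Cc$ is contractible, the original fibrations are fiber
homotopy equivalent.
\end{proof}

\section{Near the affine singularities}

We keep the hypotheses of Theorem~\ref{th:fib}, and suppose in addition that
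$n\ne3$ and that $\mu(t)$ is constant. We show that a punctured neighborhood
of a critical point in its fiber is also a collar. As in \cite{Bo}, we use the
non-splitting theorem of Lazzeri \cite{La} and Gabrielov \cite{Ga}: if the
critical points into which an isolated critical point breaks under a small
deformation all have the same critical value, then there is only one of them.

\begin{lemma}\label{lem:aff}
For $t\in J$ the critical points of $f_t$ are given by smooth functions
$a_j(t)$ with pairwise distinct values. Let $\epsilon>0$ be small, and shrink
$J$ accordingly. Then the fiber of $f_t$ through $a_j(t)$ is transversal to
the sphere $\|x-a_j(t)\|=\epsilon$, and the part
$0<\|x-a_j(t)\|\le\epsilon$ of this fiber is a collar in its smooth locus.
\end{lemma}

\begin{proof}
Let $a$ be a critical point of $f_{t_0}$, with Milnor number $\mu_a$ and
value $c_i(t_0)$. The critical points of $f_t$ near $a$ have total Milnor
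number $\mu_a$. As $\mu$ is constant, every critical point of $f_t$ arises in
this way from some $a$. By Lemma~\ref{lem:braid} those near $a$ all have the
value $c_i(t)$, so there is just one, $a(t)$. It is smooth in $t$: the sum
$\mu_a\,a(t)$ of the zeros of $df_t$ near $a$, counted with multiplicity, is
a residue integral over a fixed sphere \cite[Chapter~5]{GH}.

After translations we may suppose that $a(t)=0$ and $f_t(0)=0$. Let
$\epsilon$ be a Milnor radius for $f_{t_0}$. For $(s,t)$ near $(0,t_0)$ the
fiber $f_t^{-1}(s)$ is transversal to $S_\epsilon$. By Ehresmann's theorem,
for $s\ne0$ the manifold $f_t^{-1}(s)\cap B_\epsilon$ is diffeomorphic to the
Milnor fiber of $f_{t_0}$. Now fix $t$ and a Milnor radius
$\epsilon'<\epsilon$ for $f_t$. For $s\ne0$ small enough,
$f_t^{-1}(s)\cap B_{\epsilon'}$ is the Milnor fiber of $f_t$. Both Milnor
fibers are homotopy equivalent to wedges of $\mu_a$ spheres of dimension
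$n-1$ \cite[\S\S6--7]{M3}. By Lemma~\ref{lem:LR},
$f_t^{-1}(s)\cap(B_\epsilon\setminus\mathring B_{\epsilon'})$ is a product.
This shell contains no critical point, so by Ehresmann's theorem the same
holds for $s=0$. Finally $f_t^{-1}(0)\cap B_{\epsilon'}\setminus\{0\}$ is a
collar, because the norm has no critical point on it.
\end{proof}

\section{Two variables}

We now suppose that $(f_t)$ satisfies the hypotheses of
Theorem~\ref{th:top}, and we let $d$ be the degree. Choose linear coordinates
$x=(x_1,x_2)$ in which the coefficient of $x_2^d$ in $f_t$ does not vanish
for $t\in J$. The next lemma uses the discriminant as in \cite{H}, \cite{HP}
and \cite{Bo}.

\begin{lemma}\label{lem:disc}
The set $\Binf(t)$ is continuous, so that the two preceding sections apply.
The functions $c_i$ are smooth on $J$. For $R$ large enough, for all $i$ and
all $t\in J$, the part $|x_1|\ge R$ of $f_t^{-1}(c_i(t))$ is a finite
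unramified covering of $\{|x_1|\ge R\}\subset\Cc$. In particular it is a
collar.
\end{lemma}

\begin{proof}
Let $\Delta(x_1,s,t)$ be the resultant of $f_t-s$ and
$\partial f_t/\partial x_2$ with respect to $x_2$. Put
$\kappa=d-1+\mu+\lambda$, a constant. We have H\`a's formula
\begin{equation}\label{eq:deg}
\deg_{x_1}\Delta(x_1,s,t)=\kappa-\lambda_s(t).
\end{equation}
Indeed, fix $t$. The left side counts the affine intersections of the reduced
curve $f_t=s$ with its polar curve $\partial f_t/\partial x_2=0$. At a point
$P$ at infinity, the intersection number of these curves is
$\mu_P(s)+e_P-1$, by Teissier's formula \cite[II, 1.2]{Te}. Here $e_P$ is the
intersection number of the first curve with the line at infinity, which does
not depend on $s$, and $\mu_P(s)=0$ if $P\notin\Sigma$. By B\'ezout's
theorem, $\deg_{x_1}\Delta+\lambda_s$ is independent of $s$. For
$s\notin\B(t)$, (W) and the Riemann--Hurwitz formula give
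$1-\mu-\lambda=d-\deg_{x_1}\Delta$. This proves \eqref{eq:deg}.

Let $q(s,t)$ be the coefficient of $x_1^\kappa$ in $\Delta$. By
\eqref{eq:deg}, $\Binf(t)$ is the zero set of the nonzero polynomial
$q(\cdot,t)$. So it is continuous, by Rouch\'e's theorem.

If $c_i(t_0)\in\Baff(t_0)$, then $c_i(t)=f_t(a_j(t))$ for some $j$, which is
smooth by Lemma~\ref{lem:aff}. Otherwise $c_i(t_0)$ is a zero of
$q(\cdot,t_0)$, and the nearby zeros of $q(\cdot,t)$ all equal $c_i(t)$. So
$c_i(t)$ is their mean, which is smooth by the residue formula.

The degrees of the $m$ polynomials $\Delta(\cdot,c_i(t),t)$ are lower
semicontinuous in $t$, and by \eqref{eq:deg} their sum is the constant
$m\kappa-\lambda$. So each degree is constant near $t_0$, and the roots of
these polynomials stay in a fixed disk $|x_1|<R$. Outside this disk the
projection of $f_t^{-1}(c_i(t))$ to the $x_1$-axis is unramified.
\end{proof}

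\begin{proof}[Proof of Theorem~\ref{th:top}]
The maps $\psi_t$ of \eqref{eq:psi} now depend smoothly on $t$. Let $M$ be
$\Cc^2\times J$ minus the points $(a_j(t),t)$, and consider the submersion
$$G:M\to\Cc\times J,\qquad G(x,t)=\big(\psi_t^{-1}(f_t(x)),t\big).$$
Let $X=G^{-1}(\B(t_0)\times J)$ be the union of the special fibers. Take
$\epsilon$ as in Lemma~\ref{lem:aff} and $R$ as in Lemma~\ref{lem:disc}. We
may suppose that the balls $\|x-a_j(t)\|\le\epsilon$ are disjoint, lie in
$\{|x_1|<R\}$, and meet only one special fiber of $f_t$ each. Put
$$C=\{(x,t)\in X\mid |x_1|\le R\text{ and }\|x-a_j(t)\|\ge\epsilon
\text{ for all }j\}.$$
This set is compact. Let $\mathring C$ be the subset where all the
inequalities are strict, and let $\partial C=C\setminus\mathring C$. By the
two lemmas, $t$ is a submersion on $\partial C$, and $X\setminus\mathring C$
meets each fiber of $G$ in a collar. So Lemma~\ref{lem:collar} identifies
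$M$, above $\Cc\times J$, with its open subset
$$U=(M\setminus X)\cup\mathring C .$$

We trivialize $U$ in the direction of $t$. By Lemma~\ref{lem:bundle} and
\cite{dH}, the field $\partial/\partial t$ lifts under $G$ to a field $\xi_1$
on $M\setminus X$ whose trajectories are defined on all of $J$. By a
partition of unity, it also lifts to a field $\xi_2$ on $M$ tangent to
$\partial C$. Let $\beta$ be a smooth function with compact support in $M$,
equal to $1$ near $C$. Then
$$\xi=\beta\,\xi_2+(1-\beta)\,\xi_1$$
is a smooth lift of $\partial/\partial t$ on $U$, and its trajectories are
defined on all of $J$. Indeed, a trajectory that starts in $\mathring C$
follows $\xi_2$, stays in $X$ and cannot reach $\partial C$. Any other
trajectory stays in $G^{-1}(\{s\}\times J)$ for some $s\notin\B(t_0)$, and
there $\xi$ differs from $\xi_1$ only on a compact set.

The flow of $\xi$ and the identification of $M$ with $U$ give, for each
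$t\in J$, a diffeomorphism
$$\Phi:\Cc^2\setminus\{a_j(t_0)\}_j\longrightarrow\Cc^2\setminus\{a_j(t)\}_j
\quad\text{with}\quad f_t\circ\Phi=\psi_t\circ f_{t_0}.$$
The compactification of each of these manifolds by its ends is the sphere
$\Cc^2\cup\{\infty\}$, so $\Phi$ extends to a homeomorphism of this sphere.
The extension fixes $\infty$, which is the only end where the polynomial is
unbounded. It therefore restricts to a homeomorphism of $\Cc^2$, and the
relation $f_t\circ\Phi=\psi_t\circ f_{t_0}$ holds everywhere by continuity.
\end{proof}

\section{Examples}

\begin{example}
For $f_t=x_2+3x_1-3tx_1^2$ we have $\mu=\lambda=0$ and $\B=\varnothing$, so
Theorem~\ref{th:fib} applies although the degree jumps. For $t>0$ the fiber
$f_t^{-1}(0)$ is tangent to the sphere through $\frac{2}{3t}(1,-1)$. Thus the
radius $R'$ in the proof of Lemma~\ref{lem:bundle} cannot be kept bounded as
$t\to0$. Lemma~\ref{lem:collar} requires no such bound.
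\end{example}

\begin{example}
For $f_t=x_1^3-3tx_1+x_2^2$ we have $\mu=2$, $\lambda=0$ and
$\B(t)=\{\pm2t^{3/2}\}$. The proof of Lemma~\ref{lem:bundle} still shows that
$F$ is a fibration above $\Omega$. However $\Cc\setminus\B(0)$ and
$\Cc\setminus\B(1)$ are not homeomorphic, so the hypothesis on $\#\B(t)$
cannot be dropped.
\end{example}

\end{document}
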